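\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\I}{\mathcal{I}_{s,d}}

\begin{document}

\title[Polarization and greedy energy by inversion]{Polarization and greedy energy on the sphere: a short proof by inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the second-order bounds for maximal Riesz polarization and for the Riesz energy of greedy sequences on $\Sd$ stated by Bilyk, Mastrianni, Matzke and Steinerberger. It covers all $d\ge1$ and $-2<s<d$. The main step is to differentiate a classical inversion formula with respect to a parameter. This writes a positive bump function as a Riesz potential with an explicit density, and the upper bound for polarization follows by placing one bump at each point. No spherical harmonics, discrepancy estimates or separation properties are used.
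\end{abstract}

\maketitle

\section{Introduction and background}

How well can $N$ unit charges on the sphere $\Sd\subset\mathbb{R}^{d+1}$ imitate a uniformly spread charge? This note concerns two standard ways of making the question precise.

\subsection{Energy and polarization}
Throughout, $d\ge1$ and $-2<s<d$. The Riesz kernel is
\[
K_s(x,y)=f_s(\|x-y\|^2),\qquad
f_s(u)=\begin{cases}\sgn(s)\,u^{-s/2} & s\neq0,\\ -\frac12\log u & s=0.\end{cases}
\]
A configuration $\omega_N=\{x_1,\dots,x_N\}\subset\Sd$, in which points may repeat, has potential, polarization and energy
\[
U(y)=\sum_{j=1}^N K_s(x_j,y),\qquad
P_s(\omega_N)=\min_{y\in\Sd}U(y),\qquad
E_s(\omega_N)=\sum_{i\ne j}K_s(x_i,x_j).
\]
The largest polarization of $N$ points is denoted by $\mathcal{P}_s(N)$. The book \cite{BHS} is a general reference for these quantities. If $\sigma$ is the uniform probability measure on $\Sd$, then
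\[
\I=\int K_s(x,y)\,d\sigma(y)
\]
is finite and does not depend on $x\in\Sd$. In particular, $U$ has mean value $\I N$.

\subsection{Spherical caps}
Constants, including those implied by $\lesssim$, $\gtrsim$ and $\mathcal{O}$, depend only on $s$ and $d$. We write $\|\cdot\|_1$ for the norm of $L^1(\sigma)$. The cap $B(x,r)=\{y\in\Sd:\|x-y\|\le r\}$ has measure $\lesssim r^d$ for all $r>0$, and $\gtrsim r^d$ for $r\le1$. By the layer cake formula, every decreasing function $h\ge0$ on $[0,\infty)$ therefore satisfies
\begin{equation}\label{eq:radial}
\int h(\|x-y\|)\,d\sigma(y)\lesssim\int_0^\infty h(r)\,r^{d-1}\,dr .
\end{equation}

\section{Greedy sequences and main results}

Our purpose is to give a simple proof of Theorems \ref{thm:pol} and \ref{thm:greedy} below. They are the main results of Bilyk, Mastrianni, Matzke and Steinerberger \cite{BMMS}, where they carry the same numbers.

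\subsection{Construction of the greedy sequence}
A sequence $(x_n)_{n\ge1}$ in $\Sd$ is \emph{greedy with $m$ initial points} if $x_1,\dots,x_m$ are arbitrary and each later point minimizes the potential of its predecessors. With $\omega_n=\{x_1,\dots,x_n\}$, this means
\begin{equation}\label{eq:greedy}
\sum_{j=1}^n K_s(x_j,x_{n+1})=P_s(\omega_n),\qquad n\ge m.
\end{equation}
See \cite{LopS} for the first-order behavior of such sequences, and \cite{LopM,LopW} for finer results on the circle.

\subsection{Second-order polarization estimates}

\begin{theorem}\label{thm:pol}
Let $d\ge1$ and $-2<s<d$. There are constants $b_{s,d},c_{s,d}>0$ such that, for every $N\ge1$,
\begin{equation}\label{eq:polupper}
\mathcal{P}_s(N)-\I N\le -c_{s,d}N^{s/d}
\end{equation}
and
\begin{equation}\label{eq:pollower}
\mathcal{P}_s(N)-\I N\ge
\begin{cases}
-b_{s,d}N^{s/d} & 0<s<d,\\
-\frac1d\log N-b_{0,d} & s=0,\\
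\I+b_{s,d}N^{s/d} & -2<s<0.
\end{cases}
\end{equation}
\end{theorem}

The difficulty lies in \eqref{eq:polupper}. The function $U-P_s(\omega_N)$ is non-negative, so its $L^1$ norm equals $\I N-P_s(\omega_N)$. Hence \eqref{eq:polupper} is the case $\tau=P_s(\omega_N)$ of the following estimate, which we prove in \S\ref{sec:upper}.

\begin{proposition}\label{prop:L1}
For every $N\ge1$, every $\omega_N\subset\Sd$ and every $\tau\in\mathbb{R}$,
\[
\|U-\tau\|_1\gtrsim N^{s/d}.
\]
\end{proposition}

There are three earlier approaches to \eqref{eq:polupper}.

For $d\ge2$, the statement of Proposition \ref{prop:L1} is due to Wagner \cite{W1}, in the equivalent form with $\tau=\I N$, and he showed in \cite{W2} that its order is best possible. The general plan of testing $U$ at the scale $N^{-1/d}$ is also his. To our knowledge, the existing proof inverts the Riesz kernel through its expansion in Gegenbauer polynomials.

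The argument in \cite{BMMS} computes the Gegenbauer coefficients of $K_s$ and of its regularizations, proves that they are monotone, applies a discrepancy bound from \cite{BD}, and passes to a limit when $s\ge d/2$. In \S4.1 of the arXiv version it also bounds the maximum of $\I-U/N$ from below by the $L^2$ norm of this function. That step is not valid, because the function changes sign: for $N=1$ and $s\uparrow d/2$ the maximum stays bounded, while the $L^2$ norm tends to infinity.

More recently, Bilyk, Kryvonos, Matzke and Saff \cite{BKMS} averaged $U$ over the complement of small caps around the points and used subharmonicity. For $d\ge2$, $d-2\le s<d$ and $s>0$, this gives the bound in \eqref{eq:polupper} for well-separated configurations, and they prove that greedy configurations are well separated in that range.

We use the same caps, but allow them to overlap. The other ingredient is a classical formula for the Kelvin transform (Lemma \ref{lem:kelvin}). What we have not seen elsewhere is the idea of differentiating this formula to invert the kernel on a positive bump (Lemma \ref{lem:bump}). It replaces the harmonic analysis and treats all $s$ and $d$ at once.

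\subsection{Riesz energy of greedy sequences}

\begin{theorem}\label{thm:greedy}
Let $d\ge1$ and $-2<s<d$. There are constants $C,C'>0$ such that the first $N\ge2$ points $\omega_N$ of any greedy sequence with one initial point satisfy
\begin{align*}
-CN^{1+s/d}&\le E_s(\omega_N)-\I N^2\le -C'N^{1+s/d} && (s>0),\\
-\tfrac1dN\log N-CN&\le E_0(\omega_N)-\mathcal{I}_{0,d}N^2\le C'N && (s=0),\\
CN^{1+s/d}&\le E_s(\omega_N)-\I N^2\le -\I N-C'N^{1+s/d} && (s<0).
\end{align*}
\end{theorem}

The upper bounds come from summing \eqref{eq:polupper}, as in \cite{BMMS}, and extend to any number of initial points; see \eqref{eq:mpoints}. For $d=2$ and $s=0$, a stronger upper bound is given in \cite{BKMS}.

The lower bounds are known to hold for every configuration \cite{Bra,KS,RSZ,W1}, and they imply \eqref{eq:pollower}. They are quoted in \cite{BMMS,BKMS}. We prove them, so that no step rests on an outside estimate.

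\subsection{Outline}
We prove the two halves of Theorem \ref{thm:pol} in \S\ref{sec:upper} and \S\ref{sec:lower}, and Theorem \ref{thm:greedy} in \S\ref{sec:greedy}. The inversion formula is derived in \S\ref{sec:appendix}.

\section{The proof of Theorems \ref{thm:pol} and \ref{thm:greedy}}

\subsection{Proof of Theorem \ref{thm:pol}: upper bound}\label{sec:upper}
For $\varepsilon>0$ and $y,z\in\Sd$, put
\begin{equation}\label{eq:p}
p_\varepsilon(y,z)=\varepsilon^{\frac{d-s}{2}}\,(\varepsilon+4)^{\frac{d-s}{2}}\,\big(\varepsilon+\|y-z\|^2\big)^{\frac s2-d}.
\end{equation}
One change of variables in the integral defining $\I$, carried out in Lemma \ref{lem:kelvin}, gives
\begin{equation}\label{eq:kelvin}
\int K_s(x,y)\,p_\varepsilon(y,z)\,d\sigma(y)=A\,f_s\big(\varepsilon+\|x-z\|^2\big)+\kappa(\varepsilon),\qquad x,z\in\Sd .
\end{equation}
Here $A>0$ depends only on $s$ and $d$, and $\kappa(\varepsilon)$ does not depend on $x$ or $z$. Each derivative in $\varepsilon$ makes the right side decay faster away from $z$, and costs only a factor $\varepsilon^{-1}$ in the density. We take $k=d+1$ derivatives. Set $\beta=k+s/2$, so that $\beta>d$, and define the bump
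\[
\varphi_\varepsilon(x,z)=\Big(1+\frac{\|x-z\|^2}{\varepsilon}\Big)^{-\beta}.
\]

\begin{lemma}\label{lem:bump}
For $0<\varepsilon\le1$ there are a number $\theta_\varepsilon$ and a continuous kernel $\psi_\varepsilon(y,z)$, depending on $y,z$ only through $\|y-z\|$, such that
\[
\varphi_\varepsilon(x,z)=\int K_s(x,y)\,\psi_\varepsilon(y,z)\,d\sigma(y)+\theta_\varepsilon
\quad\text{and}\quad
\int|\psi_\varepsilon(y,z)|\,d\sigma(z)\lesssim\varepsilon^{s/2}.
\]
\end{lemma}

\begin{proof}
Since $K_s(x,\cdot)$ is integrable and $p_\varepsilon$ is smooth, we may differentiate \eqref{eq:kelvin} in $\varepsilon$ under the integral sign; in particular, $\kappa$ is smooth. Since $s>-2$, we have $f_s^{(k)}(u)=\eta\,u^{-\beta}$ with a constant $\eta\ne0$. Differentiating $k$ times thus gives the required identity, with
\[
\psi_\varepsilon=(A\eta)^{-1}\,\varepsilon^{\beta}\,\partial_\varepsilon^k p_\varepsilon .
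\]
Each of the three factors in \eqref{eq:p} has the form $(\varepsilon+v)^q$ with $v\ge0$, and so satisfies $|\partial_\varepsilon^j(\varepsilon+v)^q|\lesssim\varepsilon^{-j}(\varepsilon+v)^q$ for $j\le k$. The product rule gives $|\partial_\varepsilon^kp_\varepsilon|\lesssim\varepsilon^{-k}p_\varepsilon$, that is, $|\psi_\varepsilon|\lesssim\varepsilon^{s/2}p_\varepsilon$. Finally, by \eqref{eq:radial} and $s<d$,
\[
\int p_\varepsilon(y,z)\,d\sigma(z)\lesssim\varepsilon^{\frac{d-s}{2}}\int_0^\infty\frac{r^{d-1}\,dr}{(\varepsilon+r^2)^{d-s/2}}
=\int_0^\infty\frac{r^{d-1}\,dr}{(1+r^2)^{d-s/2}}<\infty. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L1}]
Let $0<\delta\le1$ and $\varepsilon=(\delta/N)^{2/d}$. Place a bump at each point by setting $\Phi(z)=\sum_{j=1}^N\varphi_\varepsilon(x_j,z)$. The integral $\int\psi_\varepsilon(y,z)\,d\sigma(y)$ does not depend on $z$, so Lemma \ref{lem:bump} gives a number $\tau'$ with
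\[
\Phi(z)-\tau'=\int\big(U(y)-\tau\big)\,\psi_\varepsilon(y,z)\,d\sigma(y),\qquad z\in\Sd .
\]
Taking absolute values and integrating in $z$, we get
\begin{equation}\label{eq:transfer}
\|\Phi-\tau'\|_1\lesssim\varepsilon^{s/2}\,\|U-\tau\|_1 .
\end{equation}

It remains to see that $\Phi$ is far from constant. Let $\Omega=\bigcup_jB(x_j,\sqrt\varepsilon)$. Each of these caps has measure comparable to $\varepsilon^{d/2}=\delta/N$. The $j$th bump is positive, is at least $2^{-\beta}$ on the $j$th cap, and has integral $\lesssim\varepsilon^{d/2}$ by \eqref{eq:radial}. Hence, with constants independent of $\delta$,
\[
\int_\Omega\Phi\,d\sigma\gtrsim\delta,\qquad \sigma(\Omega)\lesssim\delta,\qquad \int\Phi\,d\sigma\lesssim\delta .
\]
The function $\mathbf{1}_\Omega-\sigma(\Omega)$ has mean zero and absolute value at most $1$. Therefore
\[
\|\Phi-\tau'\|_1\ge\int\big(\mathbf{1}_\Omega-\sigma(\Omega)\big)\,\Phi\,d\sigma\ge c_1\delta-c_2\delta^2
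\]
for some constants $c_1,c_2>0$. Choose $\delta=\min\{1,c_1/(2c_2)\}$. Then \eqref{eq:transfer} yields $\|U-\tau\|_1\gtrsim\varepsilon^{-s/2}\gtrsim N^{s/d}$.
\end{proof}

This proves \eqref{eq:polupper}.

\subsection{Proof of Theorem \ref{thm:pol}: lower bound}\label{sec:lower}
We first bound the energy from below. The method is a familiar one: write the kernel as a mixture of Gaussians, use positive definiteness for the wide ones, and use positivity for the narrow ones. Compare \cite{HSSS} for flat tori, and \cite{BB}, where powers of the inner product play this role for $s<0$.

\begin{proposition}\label{prop:energy}
There is a constant $C>0$ such that every $\omega_N\subset\Sd$ with $N\ge2$ satisfies
\[
E_s(\omega_N)-\I N^2\ge
\begin{cases}
-CN^{1+s/d} & 0<s<d,\\
-\frac1dN\log N-CN & s=0,\\
CN^{1+s/d} & -2<s<0.
\end{cases}
\]
\end{proposition}

\begin{proof}
For $t>0$ let
\[
S(t)=\sum_{i,j=1}^Ne^{-t\|x_i-x_j\|^2},\qquad \gamma(t)=\int e^{-t\|x-y\|^2}\,d\sigma(y).
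\]
The diagonal terms give $S(t)\ge N$. We also have $S(t)\ge N^2\gamma(t)$, since with $\mu=\sum_j\delta_{x_j}-N\sigma$,
\begin{align*}
S(t)-N^2\gamma(t)&=e^{-2t}\iint e^{2t\langle x,y\rangle}\,d\mu(x)\,d\mu(y)\\
&=e^{-2t}\sum_{n=0}^\infty\frac{(2t)^n}{n!}\,\Big\|\int x^{\otimes n}\,d\mu(x)\Big\|^2\ge0 .
\end{align*}
By \eqref{eq:radial}, there is a constant $C_0\ge1$ with $\gamma(t)\le\frac12C_0t^{-d/2}$. Put $T=(C_0N)^{2/d}$, so that $N^2\gamma(t)\le N/2$ for $t\ge T$.

Since $s>-2$, we have $-f_s'(u)=\alpha_s\int_0^\infty e^{-tu}t^{s/2}\,dt$, where $\alpha_s>0$ and $\alpha_0=\frac12$. Integration in $u$ gives
\[
f_s(u)-f_s(v)=\alpha_s\int_0^\infty\big(e^{-tu}-e^{-tv}\big)\,t^{\frac s2-1}\,dt .
\]
Take $u=\|x_i-x_j\|^2$ and $v=\|x_i-y\|^2$, and average over $y$. Whenever $K_s(x_i,x_j)$ is finite, we obtain
\begin{equation}\label{eq:gauss}
K_s(x_i,x_j)-\I=\alpha_s\int_0^\infty\big(e^{-t\|x_i-x_j\|^2}-\gamma(t)\big)\,t^{\frac s2-1}\,dt .
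\end{equation}
Fubini's theorem applies because the sign of $e^{-tu}-e^{-tv}$ does not depend on $t$, and $|f_s(u)-f_s(v)|$ is integrable in $y$.

Let $s<0$. Then $K_s(x,x)=0$, and summing \eqref{eq:gauss} over all $i,j$ gives
\begin{align*}
E_s(\omega_N)-\I N^2&=\alpha_s\int_0^\infty\big(S(t)-N^2\gamma(t)\big)\,t^{\frac s2-1}\,dt\\
&\ge\frac{\alpha_sN}{2}\int_T^\infty t^{\frac s2-1}\,dt\gtrsim N^{1+s/d}.
\end{align*}

Let $s\ge0$. We may assume that the points are distinct, as otherwise the energy is infinite. Summing \eqref{eq:gauss} over $i\ne j$ produces the factor $S-N-N(N-1)\gamma$ under the integral. This factor is at least $-N(1-\gamma)$ because $S\ge N^2\gamma$, and at least $-N^2\gamma$ because $S\ge N$. Also $1-\gamma(t)\le\min\{1,4t\}$. Hence
\begin{align*}
E_s(\omega_N)-\I N(N-1)\ge{}&-\alpha_sN\int_0^T\min\{1,4t\}\,t^{\frac s2-1}\,dt\\
&-\alpha_sN^2\int_T^\infty\gamma(t)\,t^{\frac s2-1}\,dt .
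\end{align*}
The second integral is $\lesssim T^{(s-d)/2}\lesssim N^{s/d-1}$. The first is $\lesssim N^{s/d}$ if $s>0$, and is at most $4+\log T=\frac2d\log N+\mathcal{O}(1)$ if $s=0$. Since $\alpha_0=\frac12$ and $\I N=\mathcal{O}(N^{1+s/d})$, the claim follows.
\end{proof}

We pass to polarization by the standard argument of \cite[Proposition 14.1.1]{BHS}. Let $\omega^*$ minimize the energy among configurations of $N+1$ points; it exists by lower semicontinuity. Each point $x_j$ of $\omega^*$ minimizes the potential of the other $N$ points, since otherwise moving it would lower the energy. Thus
\[
E_s(\omega^*)=\sum_{j=1}^{N+1}P_s\big(\omega^*\setminus\{x_j\}\big)\le(N+1)\,\mathcal{P}_s(N).
\]
Proposition \ref{prop:energy}, applied to $\omega^*$, now gives
\[
\mathcal{P}_s(N)-\I N\ge\I+
\begin{cases}
-C(N+1)^{s/d} & 0<s<d,\\
-\frac1d\log(N+1)-C & s=0,\\
C(N+1)^{s/d} & -2<s<0.
\end{cases}
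\]
As $N+1\le2N$, this implies \eqref{eq:pollower} and completes the proof of Theorem \ref{thm:pol}. \qed

\subsection{Greedy energy: proof of Theorem \ref{thm:greedy}}\label{sec:greedy}
The lower bounds are contained in Proposition \ref{prop:energy}. For the upper bounds, consider a greedy sequence with any number $m\ge1$ of initial points. By \eqref{eq:greedy} and \eqref{eq:polupper}, for $N>m$,
\begin{equation}\label{eq:mpoints}
\begin{split}
E_s(\omega_N)&=E_s(\omega_m)+2\sum_{n=m}^{N-1}P_s(\omega_n)\\
&\le E_s(\omega_m)+\I\big(N(N-1)-m(m-1)\big)-2c_{s,d}\sum_{n=m}^{N-1}n^{s/d}.
\end{split}
\end{equation}
Evaluating the last sum gives \cite[Theorem 2.3]{BMMS}.

Now let $m=1$. At least $N/3$ of the indices in the sum satisfy $n\ge N/2$, and each of these contributes at least $\frac12N^{s/d}$. Therefore
\[
E_s(\omega_N)-\I N^2\le-\I N-\tfrac13\,c_{s,d}\,N^{1+s/d}.
\]
This is the stated bound for $s<0$. For $s=0$ the right side is $\mathcal{O}(N)$, and for $s>0$ we may drop the negative term $-\I N$. \qed

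\section{Appendix: the inversion formula}\label{sec:appendix}

Formula \eqref{eq:kelvin} is classical. It describes the sweeping of an exterior point charge onto the sphere, and the proof is the usual one by the Kelvin transform; see \cite{Lan,BDS}. We include it to show that it holds throughout our range of $s$.

\begin{lemma}\label{lem:kelvin}
Identity \eqref{eq:kelvin} holds for all $\varepsilon>0$, with $A=|\I|$ if $s\ne0$ and $A=1$ if $s=0$.
\end{lemma}

\begin{proof}
Define $\rho>1$ by $\rho+\rho^{-1}=2+\varepsilon$. Put $w=\rho z$ and $\lambda=\rho-\rho^{-1}=\sqrt{\varepsilon(\varepsilon+4)}$. For $y\in\Sd$ we have $\|y-w\|^2=\rho\,(\varepsilon+\|y-z\|^2)$. So the inversion with center $w$ and radius $\sqrt{\rho^2-1}$ sends $y$ to
\[
y^*=w+J(y)(y-w),\qquad J(y)=\frac{\rho^2-1}{\|y-w\|^2}=\frac{\lambda}{\varepsilon+\|y-z\|^2}.
\]
Expanding the squares gives, for $x,y\in\Sd$,
\[
\|y^*\|^2=\rho^2-J(y)\|y-w\|^2=1,\qquad \|x^*-y^*\|^2=J(x)J(y)\,\|x-y\|^2 .
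\]
Thus the inversion, which is an involution, maps $\Sd$ onto itself. It stretches lengths at $y$ by the factor $J(y)$, so its Jacobian on $\Sd$ is $J(y)^d$. Changing variables in $\I=\int K_s(x^*,\cdot)\,d\sigma$, we find
\begin{equation}\label{eq:change}
\I=\int f_s\big(J(x)J(y)\|x-y\|^2\big)\,J(y)^d\,d\sigma(y).
\end{equation}
Note that $p_\varepsilon(y,z)=\lambda^{-s/2}J(y)^{d-s/2}$.

If $s\neq0$, then $f_s$ is homogeneous of degree $-s/2$, and \eqref{eq:change} becomes
\[
\int K_s(x,y)\,p_\varepsilon(y,z)\,d\sigma(y)=\I\,\big(J(x)/\lambda\big)^{s/2}=|\I|\,f_s\big(\varepsilon+\|x-z\|^2\big),
\]
because $\I$ has the sign of $s$.

If $s=0$, we split the logarithm in \eqref{eq:change} and use $\int J^d\,d\sigma=1$ to get
\[
\int K_0(x,y)\,p_\varepsilon(y,z)\,d\sigma(y)=\frac12\log J(x)+\mathcal{I}_{0,d}+\frac12\int J^d\log J\,d\sigma .
\]
Here $\frac12\log J(x)=f_0(\varepsilon+\|x-z\|^2)+\frac12\log\lambda$, and the last integral does not depend on $z$, by rotational invariance.
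\end{proof}

\end{document}
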